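\documentclass[a4paper, reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.3in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{expec}[thm]{Expectation}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Spf}{\operatorname{Spf}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Fil}{\operatorname{Fil}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\rF}{\mathrm{F}}
\newcommand{\rC}{\mathrm{C}}
\newcommand{\mbD}{\mathbb{D}}
\newcommand{\mbL}{\mathbb{L}}
\newcommand{\mbP}{\mathbb{P}}
\newcommand{\mbQ}{\mathbb{Q}}
\newcommand{\mbX}{\mathbb{X}}
\newcommand{\mbZ}{\mathbb{Z}}
\newcommand{\mcA}{\mathcal{A}}
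\newcommand{\mcE}{\mathcal{E}}
\newcommand{\mcF}{\mathcal{F}}
\newcommand{\mcG}{\mathcal{G}}
\newcommand{\mcH}{\mathcal{H}}
\newcommand{\mcL}{\mathcal{L}}
\newcommand{\mcM}{\mathcal{M}}
\newcommand{\mcN}{\mathcal{N}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\mcZ}{\mathcal{Z}}

\begin{document}

\title{On the codimension filtration for formal schemes and Rapoport--Zink spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
In the appendix to his proof of the Arithmetic Fundamental Lemma \cite[Appendix B]{Zha}, Wei Zhang considers Grothendieck groups with supports on regular formal schemes, filtered by codimension. For schemes, Gillet and Soul\'e \cite{GS} proved that this filtration is multiplicative up to torsion. Zhang expects the same inclusion, his (B.3), for formal schemes. It would say that derived intersections on Rapoport--Zink spaces have the expected dimension. Both \cite{Zha} and the proof of the Kudla--Rapoport conjecture by Li and Zhang \cite{LZ} supply arguments that need only the case of schemes. To our knowledge, the formal case has remained open.

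We show that the expectation is false in general, and that it is true for formally smooth Rapoport--Zink spaces. For these it holds with integral coefficients and without any compactness assumption. Section 2 treats formally smooth formal schemes, and Section 3 treats cycles on regular ones. The counterexample is given in Section 4. In Section 5 we apply the results to Rapoport--Zink spaces. There we also prove that bounded parts of the unitary spaces of signature $(1,n-1)$ are algebraizable.

\subsection{Statement of the results}
Let $p$ be a prime, $k=\overline{\mathbb F}_p$ and $W=W(k)$. Let $O$ be the ring of integers in a finite extension of $W[1/p]$, with uniformizer $\pi$. All formal schemes are separated and locally formally of finite type over $\Spf O$. We write $\Omega_X$ for the sheaf of continuous differentials of $X$ over $O$.

The \emph{dimension} of a coherent sheaf $\mcF$ is the supremum of the Krull dimensions of the $A$-modules $\Gamma(\Spf A,\mcF)$, taken over all affine opens. It can be computed on the completed stalks at closed points. For a formal scheme $Y$, let $K(Y)$ be the Grothendieck group of coherent sheaves. Let $\rF_aK(Y)$ be the subgroup generated by the sheaves of dimension $\leq a$.

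Now let $X$ be regular of pure dimension $d$, and let $Y,Z\subset X$ be closed formal subschemes. We put $\rF^iK(Y):=\rF_{d-i}K(Y)$. There is an associative product
\[
K(Y)\times K(Z)\longrightarrow K(Y\cap Z),\qquad [\mcF]\cdot[\mcG]=\sum_i(-1)^i[\Tor_i^{\mcO_X}(\mcF,\mcG)].
\]

\begin{expec}[Zhang, {\cite[(B.3)]{Zha}}]\label{exp}
If $X$ is noetherian, then
\[
\rF^iK(Y)_\mbQ\cdot \rF^jK(Z)_\mbQ\subset \rF^{i+j}K(Y\cap Z)_\mbQ.
\]
\end{expec}

In \cite{Zha}, this is stated for the group $K_0^Y(X)$ of bounded complexes of vector bundles with homology supported on $Y$, which is identified there with $K(Y)$. The natural map $K_0^Y(X)\to K(Y)$ respects products and filtrations, and we work with its target. Our first result concerns the complex $[\mcO_X(-D)\to\mcO_X]$, so it disproves Expectation \ref{exp} in either formulation.

\begin{thm}\label{thmcounter}
There are a smooth proper formal scheme $X$ of relative dimension $3$ over $\Spf O$ and a smooth Cartier divisor $D\subset X$ such that
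\[
[\mcO_D]^m\notin \rF^2K(D)_\mbQ\qquad\text{for all } m\geq 1.
\]
\end{thm}

The reason is that a line bundle on a formal scheme need not have a nonzero meromorphic section. For positive results, it turns out to be enough to control the cotangent sheaf. We consider the following condition on $X$.
\begin{equation}\tag{P}
\text{There is a formally unramified $O$-morphism } u:X\longrightarrow \mbP^N_O \text{ for some } N.
\end{equation}
This means that $u^*\Omega_{\mbP^N}\to\Omega_X$ is surjective. The morphism $u$ need not be adic or quasi-compact. The subschemes and sheaves that we intersect need not come from $\mbP^N$.

\begin{thm}\label{thmsmooth}
Let $X$ be formally smooth over $O$, of pure dimension $d$, and not necessarily quasi-compact. Assume that $X$ satisfies \textup{(P)}, or that $Y\cap Z$ is a quasi-projective scheme. Then
\[
\rF^iK(Y)\cdot \rF^jK(Z)\subset \rF^{i+j}K(Y\cap Z).
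\]
\end{thm}

If $X$ is only regular, we obtain the expected statement for cycles. Let $\rC^i(Y)\subset \rF^iK(Y)$ be the subgroup generated by the classes $[\mcO_T]$ of closed formal subschemes $T\subset Y$ of dimension $\leq d-i$.

\begin{thm}\label{thmregular}
Let $X$ be noetherian and regular of pure dimension $d$, and assume \textup{(P)}. Then
\[
\rC^i(Y)_\mbQ\cdot \rC^j(Z)_\mbQ\subset \rC^{i+j}(Y\cap Z)_\mbQ.
\]
\end{thm}

Theorem \ref{thmcounter} shows that (P) cannot be omitted here. For $X$ as in Theorem \ref{thmregular} but not formally smooth, we do not prove Expectation \ref{exp} for classes other than combinations of cycles.

For a $p$-divisible group $\mbX$ over $k$, let $\mcM(\mbX)$ be the formal scheme over $\Spf O$ which classifies $p$-divisible groups with a quasi-isogeny to $\mbX$ on the special fiber, see \cite[Theorem 2.16]{RZ}. By a \emph{Rapoport--Zink space} we mean any formal scheme with a monomorphism to a finite product of such spaces. This includes the spaces of EL and PEL type from \cite{RZ} at every parahoric level, those of \cite{HP}, the relative unitary spaces of \cite{Zha,LZ}, and all their products.

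\begin{prop}\label{propRZ}
Every Rapoport--Zink space satisfies \textup{(P)}.
\end{prop}

\begin{rmk}
Let $\mcN$ be a formally smooth Rapoport--Zink space of pure dimension $d$. Theorem \ref{thmsmooth} has the following consequences.
\begin{enumerate}
\item The derived fixed locus $[\mcO_{\Gamma_g}]\cdot[\mcO_\Delta]$ of any $O$-automorphism $g$ of $\mcN$ lies in $\rF_1K(\mcN^g)$. Here the product is taken on $\mcN\times_O\mcN$.
\item Let $\alpha_\nu\in \rF^{r_\nu}K(Y_\nu)$ with $\sum r_\nu\geq d$, and assume that $\bigcap Y_\nu$ is a proper scheme. Then $\chi(\prod\alpha_\nu)$ depends only on the classes $\alpha_\nu$ modulo $\rF^{r_\nu+1}$. This is the form in which (B.3) is quoted in \cite{LZ}.
\end{enumerate}
\end{rmk}

Finally, let $p$ be odd and $O=W$. Let $\mcN_n$ be the unitary Rapoport--Zink space of signature $(1,n-1)$ for $\mbQ_{p^2}/\mbQ_p$. Let $\mcZ(\Lambda)\subset\mcN_n$ be the special cycle of Kudla and Rapoport \cite{KR} attached to a lattice $\Lambda$ of special quasi-homomorphisms.

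\begin{thm}\label{thmalg}
Let $\Lambda$ have rank $n$, and let $X$ be the formal completion of $\mcN_n$ along $\mcZ(\Lambda)$. Then $X$ is the completion along the closed fiber of a regular projective scheme over $W[[t_1,\ldots,t_s]]$, for some $s$. In particular, $K_0^Y(X)\cong K(Y)$ for every closed formal subscheme $Y\subset X$.
\end{thm}

Every quasi-compact open of $\mcN_n$ is an open formal subscheme of such an $X$, since we may replace $\Lambda$ by $p^m\Lambda$. On these completions, Theorem \ref{thmsmooth} thus also holds for the groups defined by vector bundles.

\section{The formally smooth case}
We follow the classical route for smooth varieties. It consists of Serre's reduction to the diagonal \cite[Chapter V]{Ser} and specialization to the normal cone, see \cite{Ful} and \cite{Gil}. The point is to arrange the argument so that meromorphic sections are only needed for bundles built from $\Omega_X$.

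\subsection{Movable vector bundles}
Let $T$ be any formal scheme. A filtration of a sheaf, indexed by $\mbZ$, is called \emph{locally finite} if it is finite on each quasi-compact open.

\begin{lem}\label{lemfil}
Let $\mcF$ be a coherent sheaf on $T$ with a locally finite filtration by coherent subsheaves. Then $\gr\mcF$ is coherent and $[\mcF]=[\gr\mcF]$ in $K(T)$.
\end{lem}
\begin{proof}
Write the filtration as a decreasing one. There are exact sequences
\[
0\to\bigoplus_{n\geq1}\mcF^n\to\bigoplus_{n\geq0}\mcF^n\to\bigoplus_{n\geq0}\gr^n\mcF\to0,
\]
\[
0\to\bigoplus_{n<0}\gr^n\mcF\to\bigoplus_{n\leq0}\mcF/\mcF^n\to\bigoplus_{n<0}\mcF/\mcF^n\to0.
\]
All sums are locally finite, hence coherent. So $[\gr\mcF]=[\mcF^0]+[\mcF/\mcF^0]$.
\end{proof}

We call a vector bundle $\mcE$ on $T$ \emph{movable} if there is a line bundle $\mcL$ such that $\mcL$ and $\mcE\otimes\mcL$ are both generated by finitely many global sections. Movable bundles are stable under pullback, direct sums, tensor products and locally free quotients. The inverse of a movable line bundle is movable.

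\begin{lem}\label{lemline}
If $\mcL$ is a movable line bundle, then $(1-[\mcL])\,\rF_aK(T)\subset \rF_{a-1}K(T)$.
\end{lem}
\begin{proof}
The line bundles which satisfy the conclusion form a group, because
\[
1-[\mcL\otimes\mcL']=(1-[\mcL])+[\mcL](1-[\mcL']),\qquad 1-[\mcL]=-[\mcL](1-[\mcL^{-1}]).
\]
So it is enough to treat $1-[\mcL^{-1}]$ when $\mcL$ is generated by sections $s_1,\ldots,s_N$.

Let $\mcF=\mcF_0$ have dimension $\leq a$. Let $\mcF_\nu\subset\mcF_{\nu-1}$ be the coherent subsheaf of sections that are locally killed by a power of $s_\nu$. Then $\mcF_N=0$, since the $s_\nu$ have no common zero. On $\mcG=\mcF_{\nu-1}/\mcF_\nu$, the map $s_\nu:\mcG\otimes\mcL^{-1}\to\mcG$ is injective. Its cokernel has dimension $\leq a-1$ and class $(1-[\mcL^{-1}])[\mcG]$. Now sum over $\nu$.
\end{proof}

Let $\mcE$ have rank $r\geq1$, and let $f:\mbP(\mcE)\to T$ be the formal projective bundle of its line bundle quotients. Over an affine open $\Spf A\subset T$, its coherent sheaves and their cohomology are those of the projective bundle over $\operatorname{Spec}A$, see \cite[4.1.5 and 5.1.4]{EGA}. Dimensions agree as well, because the closed points and their completed local rings are the same. Hence $f_*:=\sum(-1)^iR^if_*$ preserves $\rF_a$, and $f^*$ maps $\rF_a$ to $\rF_{a+r-1}$. We put $\lambda(\mcE):=\sum(-1)^i[\bigwedge^i\mcE]$.

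\begin{prop}\label{propeuler}
If $\mcE$ is movable of rank $r$, then $\lambda(\mcE)\,\rF_aK(T)\subset \rF_{a-r}K(T)$.
\end{prop}
\begin{proof}
We use induction on $r$, the case $r=0$ being trivial. On $\mbP(\mcE)$, there is an exact sequence
\[
0\to\mcE'\to f^*\mcE\to\mcO(1)\to0.
\]
It shows that $\mcO(1)$ is movable. So is $\mcE'$, being a quotient of $\bigwedge^2f^*\mcE\otimes\mcO(-1)$.

Let $\alpha\in \rF_aK(T)$ and $\beta:=(1-[\mcO(-1)])^{r-1}f^*\alpha$. Then $\beta\in \rF_a$ by Lemma \ref{lemline}. Moreover $f_*\beta=\alpha$, because $Rf_*\mcO(-j)=0$ for $0<j<r$. Therefore
\[
\lambda(\mcE)\alpha=f_*\big((1-[\mcO(1)])\,\lambda(\mcE')\,\beta\big)\in \rF_{a-r}K(T).\qedhere
\]
\end{proof}

\subsection{Reduction to the diagonal}
We now prove Theorem \ref{thmsmooth}. Put $T:=Y\cap Z$ and $r:=d-1$. The vector bundle $\mcE:=\Omega_X|_T$ has rank $r$ and is movable. Under (P), this holds because $\Omega_{\mbP^N}(2)$ is globally generated. On a quasi-projective scheme, every vector bundle is movable.

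Let $\mcF$ and $\mcG$ be coherent sheaves on $Y$ and $Z$, of dimensions $\leq a$ and $\leq b$. We have to show that
\begin{equation}\label{goal}
[\mcF]\cdot[\mcG]\in \rF_{a+b-d}K(T).
\end{equation}
The powers of $\pi$ define a locally finite filtration on the $\pi$-power torsion of a coherent sheaf. By Lemma \ref{lemfil}, we may thus assume that each of $\mcF$ and $\mcG$ is either $O$-flat or killed by $\pi$.

Suppose that both are killed by $\pi$. On the special fiber $X_k$, the complex $\mcF\otimes^\mbL_{\mcO_X}\mcO_{X_k}$ has homology $\mcF$ in degrees $0$ and $1$, and no other homology. Since $X_k$ is regular, we may tensor with $\mcG$ over $\mcO_{X_k}$ and take Euler characteristics. This gives $[\mcF]\cdot[\mcG]=0$. By symmetry, we may assume from now on that $\mcF$ is $O$-flat.

\medskip
\noindent\emph{The exterior product.}
Let $P$ be the completion of $X\times_OX$ along the diagonal, with its flat projections $p_1,p_2$. Let $J\subset\mcO_P$ be the ideal of the diagonal, and put $M:=p_1^*\mcF\otimes p_2^*\mcG$.

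The completed local ring of $P$ at a closed point is $O[[x,y]]$, where $x$ and $y$ are $r$-tuples of coordinates on the two factors. The completed stalk of $p_1^*\mcF$ is $\widehat{\mcF}[[y]]$. The sequence $\pi,y_1,\ldots,y_r$ is regular on this module, so it is flat over $O[[y]]$. It follows that $p_1^*\mcF$ and $p_2^*\mcG$ are Tor-independent. Restricting to the diagonal gives
\begin{equation}\label{tordiag}
\Tor_i^{\mcO_X}(\mcF,\mcG)=\Tor_i^{\mcO_P}(M,\mcO_X).
\end{equation}
The closed fiber of $\widehat\mcF[[y]]$ over $O[[y]]$ is $\widehat\mcF/\pi\widehat\mcF$, which has dimension $\leq a-1$. Hence
\begin{equation}\label{dimM}
\dim M\leq a+b-1.
\end{equation}

\medskip
\noindent\emph{Specialization to the normal cone.}
The graded module $N:=\bigoplus_nJ^nM/J^{n+1}M$ over $\Sym\Omega_X$ is generated by $N_0=\mcF\otimes\mcG$. So it is a module over $\Sym_{\mcO_T}\mcE$. Let $H_i$ be the $i$-th homology of the Koszul complex $\bigwedge^\bullet\mcE\otimes N$. It is locally finitely generated over $\Sym\mcE$ and killed by $\mcE$, hence is a coherent $\mcO_T$-module. We claim that
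\begin{equation}\label{special}
[\mcF]\cdot[\mcG]=\sum_i(-1)^i[H_i]\quad\text{in }K(T).
\end{equation}

Locally, $J$ is generated by a regular sequence, whose Koszul complex on $M$ computes \eqref{tordiag}. Filter its term of degree $i$ by the submodules $\bigwedge^i\mcO_P^r\otimes J^{n-i}M$. The associated graded complex is $\bigwedge^\bullet\mcE\otimes N$. We obtain a spectral sequence with $E_i^1=H_i$, where we sum over the filtration degree $n$.

By the Artin--Rees lemma, the induced filtration on \eqref{tordiag} is $J$-stable. Since $J$ kills these modules, the filtration is locally finite, and its associated graded is $E_i^\infty$. Two choices of generators of $J$ give Koszul resolutions of $\mcO_X$ which are filtered isomorphic, uniquely up to filtered homotopy. So the local spectral sequences glue.

Let $B_i^m\subset E_i^m$ be the image of the differential, and let $B_i:=\bigoplus_{m\geq1}B_i^m$. This sum is locally finite, because $E^1$ is coherent. The boundaries and cycles of all pages form a locally finite filtration of $H_i$ above and below the subquotient $E_i^\infty$. Lemma \ref{lemfil} gives
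\[
[H_i]=[B_i]+[E_i^\infty]+[B_{i-1}],\qquad [E_i^\infty]=[\Tor_i^{\mcO_X}(\mcF,\mcG)].
\]
Taking the alternating sum proves \eqref{special}.

\medskip
\noindent\emph{Intersection with the zero section.}
Let $f:\mbP(\mcE\oplus\mcO_Tz)\to T$ be the projection, and let $\overline N$ be the coherent sheaf attached to the graded module $N[z]$. Passing to an associated graded module does not increase the dimension. Adjoining $z$ raises it by one, and projectivizing lowers it by at least one. So $\dim\overline N\leq a+b-1$ by \eqref{dimM}.

The tautological map $f^*\mcE(-1)\to\mcO$ defines a Koszul complex $\bigwedge^\bullet(f^*\mcE(-1))\otimes\overline N$. Its homology lives on the zero section, which lies in the chart $z=1$. There it equals $H_\bullet$. Thus \eqref{special} becomes
\[
[\mcF]\cdot[\mcG]=f_*\big(\lambda(f^*\mcE(-1))\,[\overline N]\big).
\]
The bundle $f^*\mcE(-1)$ is movable of rank $r$. By Proposition \ref{propeuler}, the right hand side lies in $\rF_{a+b-1-r}K(T)$. This proves \eqref{goal} and Theorem \ref{thmsmooth}. \qed

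\section{The regular case}
The argument of Gillet and Soul\'e uses that a coherent sheaf on an integral scheme is generically free. This fails for formal schemes. We isolate a class of sheaves for which a substitute holds, and show that under (P) it contains $\mcO_X$ and is stable under $\Tor$. Their argument can then be applied to this class.

\subsection{Generic composition factors}\label{secgeneric}
Let $X$ be a noetherian formal scheme, and fix a finite cover by affine opens $\Spf A$. The rings $A$ are excellent by \cite{Val}. In particular, taking the radical of an ideal commutes with completion. So radicals of coherent ideal sheaves are coherent.

Let $\mcA_a$ be the quotient of the category of coherent sheaves of dimension $\leq a$ by those of dimension $<a$. A map of sheaves of dimension $\leq a$ is invertible in $\mcA_a$ if and only if it is invertible at all primes $\mathfrak p\subset A$ with $\dim A/\mathfrak p=a$. We say that it is \emph{generically} an isomorphism. Every object of $\mcA_a$ has finite length, bounded by the sum of its lengths at these primes.

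We call a nonempty closed formal subscheme $T\subset X$ \emph{integral} if all its proper closed formal subschemes have smaller dimension. Then $T$ is reduced, and $\mcO_T$ is simple in $\mcA_a$ for $a=\dim T$.

Conversely, let $\mcF$ represent a simple object of $\mcA_a$. After passing to a quotient, we may assume that $\mcF$ has no nonzero subsheaf of dimension $<a$. If an ideal $I$ strictly contains the annihilator of $\mcF$, then $I\mcF\neq0$, so $\dim\mcF/I\mcF<a$. Hence the annihilator defines an integral $T$. But $\mcF$ need not be isomorphic to $\mcO_T$ in $\mcA_a$.

Let $T$ be integral of dimension $a$, with ideal $I$. A coherent sheaf killed by a power of $I$ is called \emph{unipotent} if all its composition factors in $\mcA_a$ are isomorphic to $\mcO_T$. This property is stable under subquotients and extensions. It is also stable under tensor products of $\mcO_T$-modules, since these are generically exact.

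A coherent sheaf $\mcF$ on $X$ is called \emph{tame} if $\mcF/I^n\mcF$ is unipotent for every integral $T=V(I)$ and every $n$. Quotients and extensions of tame sheaves are tame. So are subsheaves $\mcF'\subset\mcF$. Indeed, by the Artin--Rees lemma, $\mcF'/I^n\mcF'$ is a subquotient of $\mcF/I^m\mcF$ for $m\gg0$.

\begin{lem}\label{lemO}
If $X$ satisfies \textup{(P)}, then $\mcO_X$ is tame.
\end{lem}
\begin{proof}
Let $T=V(I)$ be integral of dimension $a$. Since $I^n/I^{n+1}$ is a quotient of $(I/I^2)^{\otimes n}$, it is enough to show that $I/I^2$ is unipotent.

The line bundle $\mcL=u^*\mcO(2)|_T$ has a nonzero section. Its zero locus is a proper closed formal subscheme of $T$, so $\mcL^{-1}\cong\mcO_T$ in $\mcA_a$. The sheaf $\Omega_X|_T$ is a quotient of a sum of copies of $\mcL^{-1}$. Hence it is unipotent. It remains to consider the kernel of the derivation
\[
\delta:I/I^2\longrightarrow\Omega_X|_T.
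\]
We claim that it is generically zero if $\pi\neq0$ on $T$, and generically spanned by the global section $\pi$ otherwise. In both cases it is unipotent, and the lemma follows.

If $\pi\neq0$ on $T$, then $\pi$ is generically invertible on $T$. By excellence, we may check the claim on the completed local rings $R/\mathfrak a$ of $X$, where $R=O[[x_1,\ldots,x_m]]$. Let $\mathfrak q\subset R$ be a minimal prime of $T$, with residue field $\kappa$. The map
\[
\mathfrak qR_\mathfrak q/\mathfrak q^2R_\mathfrak q\longrightarrow\bigoplus_\nu\kappa\,dx_\nu
\]
is injective if $\pi\notin\mathfrak q$, and its kernel is spanned by $\pi$ if $\pi\in\mathfrak q$. These statements are the Jacobian criteria for $R[1/\pi]$ and for $k[[x_1,\ldots,x_m]]$ with $k$ perfect, see \cite[\S30]{Mat}. Dividing both sides by the image of $\mathfrak a$ gives the claim.
\end{proof}

For the rest of this section, $X$ is as in Theorem \ref{thmregular}.

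\begin{lem}\label{lemtor}
If $\mcF$ and $\mcG$ are tame, then so is $\mcH=\Tor_i^{\mcO_X}(\mcF,\mcG)$.
\end{lem}
\begin{proof}
Fix an integral $T=V(I)$ and $n\geq1$. Apply the Artin--Rees lemma to the cycles in the tensor product of $\mcG$ with a local free resolution of $\mcF$. It shows that the kernel of
\[
\mcH\longrightarrow\Tor_i(\mcF,\mcG/I^m\mcG)
\]
is contained in $I^n\mcH$ for $m\gg0$. The target is killed by $I^m$. By the same argument, it therefore injects into $\Tor_i(\mcF/I^{m'}\mcF,\mcG/I^m\mcG)$ for $m'\gg0$. So $\mcH/I^n\mcH$ is a subquotient of a $\Tor$ of two unipotent sheaves.

By the long exact sequences, it remains to see that $\Tor_i(\mcO_T,\mcO_T)$ is unipotent. Since $X$ is regular and $T$ is reduced, the product map $\bigwedge^i(I/I^2)\to\Tor_i(\mcO_T,\mcO_T)$ is generically an isomorphism. Its source is unipotent by Lemma \ref{lemO}.
\end{proof}

Let $K^t(Y)$ be the Grothendieck group of tame sheaves killed by a power of the ideal of $Y$. We filter it by dimension as before. Lemma \ref{lemtor} provides a product $K^t(Y)\times K^t(Z)\to K^t(Y\cap Z)$. Filtering a sheaf by the powers of the ideal of $Y$ defines a map $K^t(Y)\to K(Y)$, which respects products.

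\begin{lem}\label{lemgen}
The group $\rF_aK^t(Y)$ is generated by the classes $[\mcO_T]$ with $T\subset Y$ integral of dimension $\leq a$. Its image in $K(Y)$ is $\rC^{d-a}(Y)$.
\end{lem}
\begin{proof}
Let $\mcF$ be tame of dimension $\leq a$. Each of its composition factors in $\mcA_a$ is represented by a subquotient $\mcG$ which is a module on an integral $T\subset Y$ of dimension $a$. Since $\mcG$ is tame, it is isomorphic to $\mcO_T$ in $\mcA_a$. Such an isomorphism is given by a map from a subsheaf of $\mcG$ to a quotient of $\mcO_T$. All kernels and cokernels which occur are tame of dimension $<a$. So $[\mcG]\equiv[\mcO_T]$ modulo $\rF_{a-1}K^t(Y)$, and the first claim follows by induction on $a$. The second one follows, because all quotients of $\mcO_X$ are tame.
\end{proof}

\subsection{The cyclic Adams operation}
We use the cyclic power operation of Atiyah \cite{Ati}, in the form given in \cite{BMTW}. It needs only flat resolutions, so it is available on $X$. We recall the construction.

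Fix a prime $\ell\neq p$ and a primitive $\ell$-th root of unity $\zeta\in O$. Let $E$ be a bounded above complex of flat $\mcO_X$-modules. Assume that its homology is bounded, tame, and killed by a power of the ideal of $Y$. By Lemma \ref{lemtor}, the same holds for $E^{\otimes\ell}$. The cyclic permutation decomposes $E^{\otimes\ell}$ into summands $E^{\otimes\ell}(j)$ with eigenvalues $\zeta^j$, for $j\in\mbZ/\ell$. The normalizer of the cycle in the symmetric group permutes the summands with $j\neq0$ transitively. Put
\[
\psi(E):=[E^{\otimes\ell}(0)]-[E^{\otimes\ell}(1)]\in K^t(Y).
\]
This is invariant under quasi-isomorphisms.

\begin{lem}\label{lemadams}
The rule $\psi$ defines additive endomorphisms of the groups $K^t(Y)$, compatible with enlarging $Y$. They satisfy
\[
\psi(\alpha\beta)=\psi(\alpha)\psi(\beta),\qquad (\psi-\ell^{d-a})\,\rF_aK^t(Y)\subset \rF_{a-1}K^t(Y).
\]
\end{lem}
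\begin{proof}
An exact triangle is represented by a termwise split sequence $0\to E'\to E\to E''\to0$ of complexes as above. It induces an equivariant filtration of $E^{\otimes\ell}$ with extreme quotients $E'^{\otimes\ell}$ and $E''^{\otimes\ell}$. Since $\ell$ is prime, the other quotients are induced from the trivial subgroup. Their eigen-summands are thus all isomorphic, and they do not contribute. This proves additivity.

Write $e_j=[E^{\otimes\ell}(j)]$, and define $e_j'$ in the same way for a second complex $E'$. Then
\begin{align*}
\psi(E\otimes E')&=\big(e_0e_0'+(\ell-1)e_1e_1'\big)-\big(e_0e_1'+e_1e_0'+(\ell-2)e_1e_1'\big)\\
&=(e_0-e_1)(e_0'-e_1').
\end{align*}

Finally, let $T$ be integral of dimension $a$. By Lemma \ref{lemgen} for $K^t(T)$, there is an integer $m$ with $\psi[\mcO_T]\equiv m[\mcO_T]$ modulo $\rF_{a-1}$. We compute $m$ at a prime $\mathfrak p\subset A$ of $T$ with $\dim A/\mathfrak p=a$. The ring $A_\mathfrak p$ is regular of dimension $c=d-a$, and $\mcO_T$ becomes its residue field $\kappa$. The $\ell$-th tensor power of the Koszul resolution of $\kappa$ has homology $\bigwedge^\bullet(\rho^{\oplus c})$. Here $\rho$ is the sum of the nontrivial characters of $\mbZ/\ell$ over $\kappa$. Taking Brauer characters gives
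\[
m=\prod_{j=1}^{\ell-1}(1-\zeta^j)^c=\ell^c.
\]
The last assertion now follows from Lemma \ref{lemgen}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmregular}]
We conclude as in \cite[\S5]{GS}. By Lemma \ref{lemadams}, the operator $\psi$ on $K^t(Y)_\mbQ$ is killed by $\prod_{c=0}^d(\psi-\ell^c)$. So it is diagonalizable, and $\rF_{d-i}K^t(Y)_\mbQ$ is the sum of its eigenspaces for the eigenvalues $\ell^c$ with $c\geq i$. Since $\psi$ is multiplicative,
\[
\rF_{d-i}K^t(Y)_\mbQ\cdot \rF_{d-j}K^t(Z)_\mbQ\subset \rF_{d-i-j}K^t(Y\cap Z)_\mbQ.
\]
Map this inclusion to $K(Y\cap Z)_\mbQ$ and apply Lemma \ref{lemgen}.
\end{proof}

\section{A counterexample}
The divisor $D$ will be a general formal lift of an ordinary abelian surface. It plays the role that general complex tori play in K\"ahler geometry, compare \cite{Voi}.

\subsection{A formal abelian surface without horizontal divisors}
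Let $A$ be an ordinary abelian surface over $k$. Let $T_pA$ be the Tate module of $A(k)$, which has rank $2$ over $\mbZ_p$. We use the following result.

\begin{thm}[Serre--Tate, see {\cite[Theorem 2.1]{Kat}}]
Formal lifts $D$ of $A$ to $O$ correspond to homomorphisms $q:T_pA\otimes_{\mbZ_p}T_pA^t\to1+\pi O$. A homomorphism $\varphi:A\to A^t$ lifts to $D\to D^t$ if and only if
\[
q(\alpha\otimes\varphi^t\beta)=q(\beta\otimes\varphi\alpha)\qquad\text{for all }\alpha,\beta\in T_pA.
\]
\end{thm}

The $\mbZ_p$-module $1+p^2W\cong W$ is torsion-free of infinite rank. So we can choose $q$ to be injective. Let $D$ be the corresponding lift. It is smooth and proper over $\Spf O$, of dimension $3$.

\begin{lem}\label{lemsections}
Every line bundle on $D$ with a nonzero global section is trivial. Moreover, $\Pic(D)$ contains an element of infinite order.
\end{lem}
\begin{proof}
Suppose that $\varphi:A\to A^t$ lifts, and let $\alpha,\beta$ be a basis of $T_pA$. Since $q$ is injective, $\alpha\otimes\varphi^t\beta=\beta\otimes\varphi\alpha$. This forces $\varphi\alpha=0$, and by symmetry $\varphi\beta=0$. The $p$-power torsion points of an ordinary abelian variety are Zariski dense, so $\varphi=0$.

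Every line bundle $\mcL$ on $D$ defines a homomorphism $\varphi_\mcL:D\to D^t$. By the above, its reduction vanishes, which means that $\mcL|_A\in\Pic^0(A)$. Let $s\neq0$ be a section of $\mcL$. After dividing by a power of $\pi$, we may assume $s|_A\neq0$. A nonzero section of an algebraically trivial line bundle on $A$ has no zeros. So $s$ trivializes $\mcL$.

For the second claim, the exponential identifies $H^1(D,1+p^2\mcO_D)$ with $H^1(D,\mcO_D)\cong O^2$. This group injects into $\Pic(D)$, because every global unit modulo $p^2$ is a constant and hence lifts.
\end{proof}

\subsection{The self-intersection}
Fix $\mcL\in\Pic(D)$ of infinite order. Let $X:=\mbP(\mcL\oplus\mcO_D)$, and embed $D$ as the zero section, which has conormal bundle $\mcL$. Multiplication by $[\mcO_D]$ acts on $K(D)$ as $1-[\mcL]$. Thus
\begin{equation}\label{power}
[\mcO_D]^m=(1-[\mcL])^{m-1}.
\end{equation}
Since $\dim X=4$, we have $\rF^2K(D)=\rF_2K(D)$.

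\begin{proof}[Proof of Theorem \ref{thmcounter}]
The nonempty affine opens of $D$ are of the form $\Spf B$ for regular domains $B$ of dimension $3$. Finite $B$-modules are perfect. Their determinants in the sense of \cite{KM} commute with flat base change, so they glue to a homomorphism $\det:K(D)\to\Pic(D)$.

If $M$ is a finite torsion $B$-module, then $\det M$ has a canonical nonzero section. Its divisor is $\sum_{\operatorname{ht}\mathfrak p=1}\operatorname{len}(M_\mathfrak p)[\mathfrak p]$. These sections glue as well. By Lemma \ref{lemsections}, it follows that $\det$ is trivial on $\rF_2K(D)$. In particular,
\begin{equation}\label{distinct}
[\mcL^i]-[\mcL^j]\notin \rF_2K(D)_\mbQ\qquad\text{for }i\neq j.
\end{equation}
This already proves the case $m=2$.

For general $m$, we use the category $\mcA_3$ of Section \ref{secgeneric}, formed on $D$. Any two nonempty affine opens of $D$ meet, and the restriction maps of $\mcO_D$ are injective. So a nonzero ideal sheaf is nonzero on each of them, and $D$ is integral. The line bundles $\mcL^i$ are therefore simple objects of $\mcA_3$. They are pairwise non-isomorphic by \eqref{distinct}. The group $K_0(\mcA_3)$ is free on the simple objects, so \eqref{power} has nonzero image in $K_0(\mcA_3)_\mbQ$. Hence it does not lie in $\rF_2K(D)_\mbQ$.
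\end{proof}

\section{Rapoport--Zink spaces}
We first deduce (P) from the uniformization of the Siegel moduli space. Then we prove Theorem \ref{thmalg} by showing that special cycles have ample conormal sheaves.

\subsection{Mapping to the Siegel moduli space}
\begin{proof}[Proof of Proposition \ref{propRZ}]
Monomorphisms are formally unramified, and (P) is stable under products by the Segre embedding. So it is enough to treat $\mcM(\mbX)$. The rule
\[
(G,\rho)\longmapsto\big(G\times G^t,\ \rho\times(\rho^t)^{-1}\big)
\]
defines a monomorphism to the Rapoport--Zink space $\mcM'$ of the principally polarized group $\mbX\times\mbX^t$.

By Honda--Tate theory \cite{Tat}, some abelian variety over $k$ has the same Newton polygon as $\mbX\times\mbX^t$. After an isogeny, we may assume it to be principally polarized. Polarized isocrystals over $k$ are classified by their Newton polygons, see \cite{Kot}. So this abelian variety can serve as framing object for $\mcM'$. Let $g$ be its dimension, and choose a level-$N$-structure on it with $N\geq3$ prime to $p$. We obtain the uniformization morphism of \cite[Chapter 6]{RZ},
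\begin{equation}\label{unif}
\Theta:\mcM'\longrightarrow \mathsf A_{g,N},
\end{equation}
to the Siegel moduli scheme. It sends a point to an abelian scheme with the given $p$-divisible group. By the rigidity of quasi-isogenies, $\Theta$ is formally unramified. Since $\mathsf A_{g,N}$ is quasi-projective, (P) follows.
\end{proof}

\begin{rmk}
If $X$ satisfies (P) and $\mcE$ is movable, then $\mbP(\mcE)$ embeds into some $X\times\mbP^m$ and satisfies (P). The Lie algebra of the universal group on $\mcM(\mbX)$ and its dual are movable, since they are direct summands of pullbacks from $\mathsf A_{g,N}$. So (P) also holds for Kr\"amer models, for example.
\end{rmk}

\subsection{Algebraization in signature $(1,n-1)$}
Let $G$ be the universal $p$-divisible group over $\mcN_n$. It has a principal polarization and an action of $\mbZ_{p^2}$, on which the Rosati involution is the Galois conjugation. The action splits the Hodge filtration of the covariant Dieudonn\'e crystal into two parts,
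\[
0\to\Fil_\nu\to\mbD_\nu\to\Lie_\nu\to0,\qquad\nu=0,1.
\]
Here $\Lie_0$ has rank $1$ and $\Lie_1$ has rank $n-1$. We put $\omega:=\Lie_0^{-1}$.

Let $\overline{\mathcal Y}$ be the canonical lift of signature $(0,1)$. The cycle $Z:=\mcZ(\Lambda)$ is the locus where all $x\in\Lambda$ lift to homomorphisms $\overline{\mathcal Y}\to G$. Since $\Lambda$ has rank $n$, it is a proper scheme over some $W/p^m$, see \cite[\S2]{LZ}. Let $I$ be its ideal. The second part of the next lemma is the usual deformation theory of special cycles, compare \cite[\S3]{KR} and \cite{How}.

\begin{lem}\label{lemample}
The line bundle $\omega|_Z$ is ample, and there is a surjection $\omega^{\oplus n}|_Z\to I/I^2$.
\end{lem}
\begin{proof}
Ampleness can be checked on $Z_{\mathrm{red}}$. Forgetting the $\mbZ_{p^2}$-action and applying uniformization as in \eqref{unif} gives a morphism $Z_{\mathrm{red}}\to\mathsf A_{n,N}$. It is proper and unramified, hence finite. The Hodge line bundle on $\mathsf A_{n,N}$ is ample, so $\det(\Lie G)^{-1}$ is ample on $Z_{\mathrm{red}}$.

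The polarization gives $\Fil_0\cong\Lie_1^\vee$ and $\mbD_1\cong\mbD_0^\vee$. The first isomorphism implies
\[
\det(\Lie G)^{-1}\cong\omega^2\otimes\det\mbD_0.
\]
In characteristic $p$, Frobenius and Verschiebung form an exact periodic complex between $\mbD$ and $\mbD^{(p)}$, with locally free images. It shows that $\det\mbD_1\cong(\det\mbD_0)^p$. Together with the second isomorphism, this shows that $\det\mbD_0$ is torsion on $Z_{\mathrm{red}}$. So $\omega$ is ample.

Let $x_1,\ldots,x_n$ be a basis of $\Lambda$, and let $Z':=V(I^2)$. Evaluating crystals on the square-zero thickening $Z\subset Z'$, each $x_\mu$ gives a map
\[
s_\mu:\Fil(\overline{\mathcal Y})|_{Z'}\longrightarrow\Lie G|_{Z'}.
\]
Its source is free of rank one and lies in the part with $\nu=0$. So $s_\mu$ is a section of $\Lie_0$ which vanishes on $Z$. By Grothendieck--Messing theory, $x_\mu$ lifts to a closed subscheme between $Z$ and $Z'$ if and only if $s_\mu$ vanishes on it. The common zero scheme of the $s_\mu$ is therefore $Z$. This means that they define a surjection $\omega^{\oplus n}\to I/I^2$.
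\end{proof}

The remaining step follows the idea of the contraction criteria of Grauert and Artin, see \cite[\S6]{Art}.

\begin{proof}[Proof of Theorem \ref{thmalg}]
By Lemma \ref{lemample}, the scheme $\operatorname{Proj}\bigoplus_mI^m/I^{m+1}$ is closed in $Z\times\mbP^{n-1}$. Its tautological bundle is the restriction of $\omega\boxtimes\mcO(1)$, which is ample. For $m\gg0$, the derived direct image on $Z$ of the $m$-th power of this bundle is $I^m/I^{m+1}$. Also, $I^m/I^{m+1}$ is a quotient of a sum of copies of $\omega^m$. By Serre's theorems, there is $m_0\geq1$ such that for all $m\geq m_0$,
\[
H^1(Z,I^m/I^{m+1})=0\quad\text{and}\quad I^m/I^{m+1}\text{ is globally generated}.
\]

Choose finitely many sections which generate $I^{m_0}/I^{m_0+1}$. By the vanishing of $H^1$, they lift step by step to sections $t_1,\ldots,t_s\in H^0(X,I^{m_0})$. These generate $I^{m_0}$ by Nakayama's lemma. Since $I$ is an ideal of definition of $X$, they define an adic morphism
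\[
X\longrightarrow\Spf W[[t_1,\ldots,t_s]].
\]
Its closed fiber $V(p,I^{m_0})$ is proper over $k$, and $\omega$ is ample on it. By Grothendieck's algebraization theorem \cite[5.4.5]{EGA}, $X$ is the completion of a projective scheme $X^{\mathrm{alg}}$ over $W[[t_1,\ldots,t_s]]$.

All closed points of $X^{\mathrm{alg}}$ lie in the closed fiber, and their completed local rings are those of $\mcN_n$. So $X^{\mathrm{alg}}$ is regular. By \cite[5.1.4]{EGA}, it has the same coherent sheaves, vector bundles and closed subschemes as $X$. The isomorphism $K_0^Y(X)\cong K(Y)$ now follows from the corresponding one for regular schemes, see \cite[\S1]{GS}.
\end{proof}

\end{document}
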